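\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\dee}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\St}{{\rm St}}

\begin{document}

\title[Multiplicities for $Sol$-manifolds]
{Spectra of $Sol$-manifolds: \\ multiplicities without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicities in the Laplace-Beltrami spectrum of the hyperbolic torus bundles $M_A^3$ are studied. For generic $Sol$-metrics Bolsinov, Dullin and Veselov expressed them through the representation numbers of an indefinite binary quadratic form. It is shown that for every $Sol$-metric, after one evident symmetry is taken into account, this description fails for only $O(\Lambda^\varepsilon)$ of the roughly $\Lambda^{3/2}$ eigenvalues below $\Lambda$. Outside a countable set of parameters it fails for at most one eigenvalue. As a consequence all the multiplicities are $O(\Lambda^{\varepsilon})$, and the number of distinct eigenvalues is found asymptotically. The proof combines the counting of algebraic points with the Stokes phenomenon for the modified Mathieu equation.
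\end{abstract}

\maketitle

\section{Introduction}

The Laplace-Beltrami operator of a generic Riemannian metric has simple spectrum \cite{U}. Locally homogeneous metrics behave differently, and their multiplicities often belong to number theory. The oldest example is the square torus, where they count the representations of an integer by a sum of two squares. Such multiplicities may depend strongly on the parameters. On a generic flat 3-torus they do not exceed 2, while on the cubic torus an eigenvalue near $\Lambda$ has on average a multiplicity of order $\sqrt\Lambda$.

Among the three-dimensional geometries of Thurston the case of $Sol$ is particularly attractive. Its basic compact models are the torus bundles $M_A^3$ with hyperbolic gluing map $A$, whose geodesic flows are integrable and yet have positive entropy \cite{BT}. Bolsinov, Dullin and Veselov \cite{BDV} showed that the spectrum of $M^3_A$ consists of levels $\E_{l,n}$, where $n$ is a value of an indefinite binary form $Q$ and $l$ numbers the eigenvalues of a modified Mathieu operator depending on $n$. For generic values of the parameters they found that the multiplicity of $\E_{l,n}$ is
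\begin{equation}\label{mult}
m(n)=2r(A)N_Q(n),
\end{equation}
where $N_Q(n)$ counts the representations of $n$ by $Q$. Veselov and Ye \cite{VY} proved a similar result for the Bianchi-VII threefolds, again for generic parameters.

Genericity is needed to exclude accidental coincidences of different levels. As far as we know it has remained open how many of these a given metric can have, and whether some special $Sol$-metrics have much larger multiplicities, as special flat tori do. In this paper we prove the following (Theorem \ref{main}).

\vspace{1ex}
\noindent {\em For every $Sol$-metric on $M_A^3$ and every $\varepsilon>0$ only $O(\Lambda^\varepsilon)$ of the eigenvalues up to $\Lambda$, counted with multiplicity, are involved in accidental coincidences.}
\vspace{1ex}

\noindent
The coincidences do occur for a dense set of metrics. We show that outside a countable set of parameters there is at most one of them (Theorem \ref{generic}).

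Our approach comes from the counting theorems of Bombieri, Pila and Wilkie \cite{BP,PW}, according to which many rational points on a transcendental set force it to contain an algebraic curve. These theorems do not apply directly, since our quantisation condition is described by a divergent series, and we prove a version for formal series. The construction of the auxiliary polynomial by the box principle follows Wilkie \cite{W} and Habegger \cite{H}, who also treated approximate solutions. For counting over valued fields see \cite{BK}. The main difficulty is to exclude the algebraic curves. They are present in the Bohr-Sommerfeld approximation because of its homogeneity, and we rule them out using the divergence of the higher corrections.

We begin by recalling the spectrum of $M^3_A$. In section 3 we derive the exact quantisation condition and compute its Stokes jump. Section 4 excludes the algebraic curves and section 5 contains the counting argument. The theorems on multiplicities are proved in section 6, and in section 7 we apply them to the spectral statistics.

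\section{$Sol$-manifolds and their spectra}

All the facts in this section are taken from \cite{BDV}. Let $A\in SL(2,\Z)$ have the eigenvalues $e^{\pm\mu}$, $\mu>0$, and let $M_A^3$ be the quotient of $T^2\times\R$ by $(\xi,z)\mapsto(A\xi,z+1)$. In linear coordinates $\xi_1,\xi_2$ diagonalising $A$ the Laplace-Beltrami operator of a {\it $Sol$-metric} is, up to a constant factor,
$$
\Delta=g_{11}e^{2\mu z}\partial_1^2+2g_{12}\partial_1\partial_2+g_{22}e^{-2\mu z}\partial_2^2+\partial_z^2,
$$
where $(g_{ij})$ is any constant positive definite matrix. Let $Q$ be the primitive integer quadratic form on the dual lattice which is a positive multiple of the product of the coordinates dual to $\xi_1,\xi_2$. Denote its discriminant by $d$ and the area of the fibre by $\mathcal A$. The spectrum depends on the metric through two parameters $a>0$ and $\theta\in(0,\pi)$:
$$
\cos\theta=\frac{g_{12}}{\sqrt{g_{11}g_{22}}},\qquad a=\frac{2\pi^2}{\mu^2\sqrt d\,\mathcal A\sin\theta}.
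$$

Let $\Lambda_1(\nu)<\Lambda_2(\nu)<\dots$ be the eigenvalues of the {\it modified Mathieu operator} $-\dee^2/\dee x^2+\nu\cosh x$ in $L_2(\R)$. The spectrum of $-\Delta$ consists of the trivial levels $\E_{l,0}=4\pi^2l^2$, $l\ge0$, each with two eigenfunctions (one if $l=0$), and the levels
\begin{equation}\label{levels}
\E_{l,n}=4\mu^2\bigl(\Lambda_l(a|n|)+an\cos\theta\bigr),\qquad l\ge1,
\end{equation}
where $n\neq 0$ is a value of $Q$. The level $(l,n)$ carries $m(n)$ eigenfunctions, with $m(n)$ given by (\ref{mult}). Here $A$ is the $r(A)$-th power of a primitive matrix, and $N_Q(n)$ is the number of solutions of $Q=n$ modulo the automorphs of $Q$. We shall use the classical bound $N_Q(n)=O(|n|^\varepsilon)$.

If $\theta=\pi/2$ then $\E_{l,n}=\E_{l,-n}$ identically. In that case we regard $(l,\pm n)$ as one level, with $m(n)+m(-n)$ eigenfunctions. An eigenvalue is called {\it exceptional} if it belongs to more than one level. These are precisely the eigenvalues whose multiplicity differs from the one just described.

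\section{Modified Mathieu equation: quantisation and Stokes phenomenon}

Exact quantisation of this equation is well known in the physics literature (see e.g. \cite{GGM,HN}). Since we need it with uniform estimates, we give the derivation.

Let $f(x)$ be the solution of $f''=(\nu\cosh x-\lambda)f$ with
$$
f\sim(\nu e^x/2)^{-1/4}\exp(-\sqrt{2\nu e^x}),\qquad {\rm Re}\,x\to+\infty,\quad |{\rm Im}\,x+\arg\nu|<3\pi .
$$
It is entire in $x,\lambda,\log\nu$. The function $D(\lambda,\nu)=-f(0)f'(0)$ is half the Wronskian of $f(x)$ and $f(-x)$, so for $\nu>0$ its zeros are the $\Lambda_l(\nu)$. Put $D_j=D(\lambda,e^{ij\pi}\nu)$, and let $\mathcal T$ be the trace of the monodromy along the period $2\pi i$. Then we have the known functional relations (cf. \cite{Z,DDT})
\begin{equation}\label{TQ}
D_1D_{-1}=1+D^2,\qquad D_1+D_{-1}=\mathcal T D.
\end{equation}
Indeed, the solutions $f_j(x)=f(x+2\pi ij)$ and $g_j(x)=f_j(-x)$ have the Wronskians $[f_j,f_{j+1}]=-2i$, $[g_j,g_{j+1}]=2i$ and $[f_j,g_l]=2D_{j+l}$. The first relation is the Pl\"ucker identity for $f_0,f_1,g_{-1},g_0$, and the second follows from $f_1+f_{-1}=\mathcal Tf_0$.

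We shall use the standard Liouville-Green estimates (see \cite{O}, Chapters 6 and 10). The equation $f''=p^2qf$ has the formal solutions
$$
P^{-1/2}\exp\Bigl(\pm\int P\,\dee x\Bigr),\qquad P=\sum_{j\ge0}p^{1-2j}P_j,\quad P_0=\sqrt q,
$$
where $q^{j-1/2}P_j$ is a rational polynomial of weight $2j$ in the ratios $q^{(i)}/q$. Suppose that along a path $1/q$ and all $q^{(i)}/q$ are bounded, $\int|q^{(i)}q^{-3/2}\dee x|<\infty$ for $i\ge1$, and ${\rm Re}(p\sqrt q\,\dee x)\ge0$. Then $M$ terms of $P$ give two true solutions and their derivatives with relative error $O(|p|^{1-2M})$, with a constant depending only on these bounds. For the decreasing solution the error vanishes at the end of the path.

Take $q=\lambda+\nu\cosh x$ with $\lambda,\nu>0$ and define
$$
K_0(\lambda,\nu)=\frac1\pi\int_\R\bigl(\sqrt q-\sqrt{\nu+\nu\cosh x}\bigr)\dee x,\qquad
K_j(\lambda,\nu)=\frac{(-1)^j}{\pi}\int_\R P_j\,\dee x\quad (j\geq 1).
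$$
The function $K_j$ is analytic and homogeneous of degree $\frac12-j$. We write $\varphi(u)=K_0(u,1)$ and
$$
\St(y)=\log\Gamma(y)-(y-\tfrac12)\log y+y-\tfrac12\log2\pi .
$$

\begin{lemma}\label{K}
{\rm (i)} We have $4(u^2-1)\varphi''+\varphi=0$, $\varphi(1)=0$, $\varphi'(1)=1/\sqrt2$ and $\varphi'>0$. The product $\varphi\varphi'$ is strictly increasing for $u>1$.

{\rm (ii)} Let $X=\nu(\partial_\nu-\kappa\partial_\lambda)$, $|\kappa|<1$. Then $XK_0<0$ and $X\partial_\lambda K_0<0$ for $\lambda\ge\nu$.

{\rm (iii)} The functions $u,\varphi,\varphi'$ are algebraically independent over $\C$. All $K_j(u,1)$ and their derivatives are linear combinations of $\varphi,\varphi'$ over $\mathbb Q[u,(u^2-1)^{-1}]$.

{\rm (iv)} As $\nu\to0$ we have $K_j=K_j^0+O(\nu|\log\nu|)$, where
$$
K_0^0=\frac2\pi\sqrt\lambda\Bigl(\log\frac{8\lambda}{\nu}-2\Bigr),\qquad
\sum_{j\ge1}s^{1-2j}K_j^0(\lambda)\sim\frac{2i}\pi\St(-2is\sqrt\lambda).
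$$
The estimate is locally uniform in $\lambda>0$ and is preserved by $\partial_\lambda$ and $\nu\partial_\nu$.
\end{lemma}

{\it Proof.} For $q=u+\cosh x$ one has $(2q^{-1/2}\sinh x)'=q^{1/2}-(u^2-1)q^{-3/2}$. Subtracting the same identity for $u=1$ and integrating, we get the differential equation. Next, $\partial_\lambda K_0=\frac1{2\pi}\int q^{-1/2}\dee x$, and comparison of the integrands gives
$$
0\le K_0\le2(\lambda-\nu)\partial_\lambda K_0,\qquad\lambda\ge\nu.
$$
Hence $(\varphi\varphi')'=\varphi'^2-\varphi^2/(4(u^2-1))>0$ and $XK_0=\frac12K_0-(\lambda+\kappa\nu)\partial_\lambda K_0<0$. The second inequality in (ii) follows from $Xq>0$.

The local monodromies of the equation at $u=\pm1$ are non-trivial unipotent matrices. A common fixed vector would be an entire solution vanishing at $\pm1$ and of growth $O(|u|^{1/2}\log|u|)$, so there is none. Thus the monodromy group is Zariski dense in $SL(2,\C)$. An algebraic relation between $u,\varphi,\varphi'$ would then hold for all solutions, and is therefore trivial. Since $q''=q-u$ and $q'^2=(q-u)^2-1$, each $P_j$ with $j\ge1$ is a combination of the $q^{-1/2-i}$, $i\ge0$, over $\mathbb Q[u]$. Their integrals are rational multiples of $\varphi^{(i+1)}$, which gives (iii).

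It follows that $K_j=\lambda^{1/2-j}(A_j(v)\log v+B_j(v))$, where $v=\nu/\lambda$ and $A_j,B_j$ are meromorphic at $0$ (holomorphic if $j=0$). So in (iv) it is enough to find the limits. For $j=0$ we use $\pi\sqrt\lambda\,\partial_\lambda K_0=\log(8\lambda/\nu)+o(1)$. For $j\ge1$ dominated convergence shows that $\int P_j$ tends to twice the same integral for $q=\lambda+e^x$. The decreasing solution for this $q$ is the Macdonald function of order $2p\sqrt\lambda$ and argument $2pe^{x/2}$. Comparing its asymptotics at $x=\pm\infty$ we find $\sum_{j\ge1}p^{1-2j}\int P_j\sim\St(2p\sqrt\lambda)$. It remains to put $p=-is$.
\qed

\medskip

We define the {\it quantum action} by
$$
K(s)=K(s;\lambda,\nu)=\frac i\pi\log D(s^2\lambda,e^{-i\pi}s^2\nu).
$$

\begin{prop}\label{quant}
For a suitable branch of the logarithm
\begin{equation}\label{exp}
K(s)\sim\sum_{j\ge0}s^{1-2j}K_j(\lambda,\nu),\qquad s\to\infty .
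\end{equation}
This holds uniformly in a complex neighbourhood of any point with $\lambda,\nu>0$ and in some sector $-\delta\le\arg s\le\pi+\delta$. For $s>0$ it holds uniformly in $C^{-1}\le\lambda\le C$, $0<\nu\le C$. If $s>0$ and $s^2\lambda=\Lambda_l(s^2\nu)$ exceeds an absolute constant, then $K=l-\frac12$.
\end{prop}

{\it Proof.} The Liouville-Green estimates give
\begin{equation}\label{logD}
\log D(-p^2\lambda,p^2\nu)\sim\pi\sum_j(-1)^jp^{1-2j}K_j(\lambda,\nu)
\end{equation}
whenever there is an admissible path. For imaginary $p$ and real parameters we take the real axis, on which the required bounds are uniform as $\nu\to0$. On the path $x=r-i\epsilon\tanh r$, $r\in\R$, the argument of $\sqrt q\,\dee x$ lies between $-C\epsilon$ and $-c\epsilon$. So this path serves for $0\le\arg p\le\pi/2+\delta$ and nearby complex parameters, and the conjugate path serves for $-\pi/2-\delta\le\arg p\le0$. Putting $p=-is$ we get (\ref{exp}).

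At an eigenvalue (\ref{TQ}) gives $D_{-1}^2=-1$, so $K\in\Z+\frac12$. The function $\Lambda_l$ is continuous and increasing, so $K$ does not change when we follow the $l$-th eigenvalue as $s^2\nu\to\infty$. The harmonic approximation $\Lambda_l(\nu)=\nu+(l-\frac12+o(1))\sqrt{2\nu}$ and $\varphi'(1)=1/\sqrt2$ show that the limit is $l-\frac12$.
\qed

\medskip

The series (\ref{exp}) is odd in $s$, but the function $K$ is not. The next formula measures the difference. A $\Gamma$-factor of this kind is familiar from the theory of double turning points \cite{DDP}.

\begin{prop}\label{jump}
Near any real point with $\lambda\ge\nu>0$ and for large $s$ in some sector $|\arg s|\le\delta$
\begin{equation}\label{J}
K(s)+K(e^{i\pi}s)=2i\,\frac{s^{-2K(s)}e^{-2W(s)}}{\Gamma(\frac12-K(s))^2}=O(e^{-c|s|}).
\end{equation}
Here $W$ is holomorphic and has a uniform expansion $\sum_{j\ge0}s^{1-2j}W_j(\lambda,\nu)$ with $W_0(\nu,\nu)=4\sqrt{2\nu}$.
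\end{prop}

{\it Proof.} Rescaling $s$ adds to $W$ a multiple of $K$, so we may assume that $\nu=1$, $\lambda=u$. By (\ref{TQ}) and (\ref{exp}) the left side is $\frac i\pi\log(1+D^2)$, where $D=D(s^2u,s^2)$. It is enough to prove that $D$ is exponentially small and that the logarithm of
$$
\Phi=(2\pi)^{-1/2}D\,\Gamma(\tfrac12-K)\,s^K
$$
is holomorphic and has an odd expansion in $s$. Then $W$ differs from $-\log\Phi$ by an exponentially small term. We shall use the following consequence of (\ref{TQ}):
\begin{equation}\label{cos}
D\,(\mathcal T-De^{i\pi K})=2\cos\pi K .
\end{equation}

Let first $u$ be close to a real $u_0>1$, or let $u-1\ne0$ be small with $|\arg(u-1)|\le2\pi/3$. The Liouville-Green estimates on the imaginary period show that $\log\mathcal T$ has an odd expansion with the leading term $s\int_0^{2\pi}\sqrt{u-\cos y}\,\dee y$. Since ${\rm Im}\,K/|s|$ is small, $D=(D_1+D_{-1})/\mathcal T$ and $De^{i\pi K}$ are exponentially small. By (\ref{cos}) we have $\Phi=\sqrt{2\pi}\,s^K/(\mathcal T\,\Gamma(\frac12+K))$ up to an exponentially small relative error. Stirling's formula says that $\log\Gamma(\frac12+K)-K\log K-\frac12\log2\pi$ has an odd expansion in $K$, and the claim follows. This settles the case $u_0>1$. It also shows that the leading coefficient of $-\log\Phi$ tends to $\int_0^{2\pi}\sqrt{1-\cos y}\,\dee y=4\sqrt2$ as $u\to1$.

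Now let $u-1\neq0$ be small with $|\arg(1-u)|\le2\pi/3$. Then (\ref{logD}) holds with $p=s$, $\lambda=-u$, the path being the real axis. Its leading coefficient is close to $-4\sqrt2$, and Stirling's formula for $\Gamma(\frac12-K)$ gives the claim again. On the overlaps of the two regions the two logarithms differ by a constant with an odd expansion, so they agree. Hence $\log\Phi$ is single-valued on a small circle around $u=1$. By the maximum principle $D$ is exponentially small inside the circle.

By (\ref{cos}) the zeros of $D$ inside the circle are simple and have $K\in\Z+\frac12$. So the zeros of $\Phi$ are the zeros of $D$ with $K\le-\frac12$. For real $s$ there are none, because the zeros of $D$ have $u>1$. There are none for complex $s$ either: as $s$ varies such zeros persist, keep their value of $K$ and cannot cross the circle. By the argument principle $\Phi$ has no poles, and Cauchy's formula extends the expansion of $\log\Phi$ to the interior.
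\qed

\section{Quantum action and algebraic curves}

We now consider $K/s$ as a formal series in $h=1/s$, in the increment $\zeta$ of the energy $\lambda+\kappa\nu$, and in the relative increment $w$ of $\nu$. The {\it Mathieu model} with the parameters $\lambda_0\ge\nu_0>0$, $|\kappa|<1$ is the series
\begin{equation}\label{M}
F(h,\zeta,w)=\sum_{j\ge0}h^{2j}K_j\bigl(\lambda_0+\zeta-\kappa\nu_0w,\ \nu_0(1+w)\bigr).
\end{equation}
Its degeneration as $\nu_0\to0$ is the {\it Bessel model} with the parameters $\lambda_0>0$, $\beta\ge2$:
$$
F(h,\zeta,w)=\frac2\pi\sqrt\lambda\Bigl(\beta+\log\frac{\lambda}{\lambda_0(1+w)}\Bigr)+\sum_{j\ge1}h^{2j}K_j^0(\lambda),\qquad\lambda=\lambda_0+\zeta .
$$
For a Bessel model we put $\nu_0=0$. In both cases $E_0=\lambda_0+\kappa\nu_0>0$ is called the energy of the model, and $F_\zeta(0)>0$.

\begin{prop}\label{trans}
Let $F$ and $G$ be models with the same energy. Let $h,\zeta,w\in t\C[[t]]$ be not all zero, and suppose that $h$, $w$ and $F(h,\zeta,0)$ are algebraic over $\C(t)$.

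{\rm (a)} If $G(h,\zeta,w)$ is algebraic, then $w=0$ and the two models have the same type and parameters.

{\rm (b)} If $w=0$, then $\sqrt{E_0+\zeta}$ and $F_w(h,\zeta,0)$ are transcendental. If moreover $F$ is a Bessel model, then $1,F_w,F_\zeta$ are linearly independent over the algebraic series.
\end{prop}

We mark the quantities related to $G$ by a tilde. The proof is quite different for $h=0$ and for $h\ne0$.

\medskip

{\it Proof for $h=0$.} Put $r=1+w$, $x=\lambda_0+\zeta$ and $\tilde x=(E_0+\zeta)/r-\tilde\kappa\tilde\nu_0$. By homogeneity $F(0,\zeta,0)=\phi(x)$ and $G=\sqrt r\,\tilde\phi(\tilde x)$. Here $\phi$ is a transcendental solution of $4(x^2-\nu_0^2)\phi''+\phi=0$, and similarly for $\tilde\phi$.

In (a) both $y=\phi(x)$ and $\tilde y=\tilde\phi(\tilde x)$ are algebraic. If $\zeta=0$ then $\tilde x$ is algebraic and non-constant, which is impossible. So $\zeta\neq0$, the series $x,\tilde x$ are transcendental, and $y,\tilde y$ are non-constant. Differentiation in $t$ gives
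$$
\ddot x=\frac{\ddot y}{\dot y}\,\dot x+\frac{y}{4\dot y}\,\frac{\dot x^3}{x^2-\nu_0^2},
$$
and the same equation with tildes.

Suppose that at least one of the models is of Mathieu type. Since $\phi'(x)=\dot y/\dot x$, and similarly for $\tilde\phi'$, Lemma \ref{K}(iii) shows that $x,\dot x$ are algebraically independent over $\C(t)$. Eliminate $\ddot x$ from the two equations and compare the coefficients of $\dot x^3$. We find that $x^2-\nu_0^2$ and $\tilde x^2-\tilde\nu_0^2$ are proportional as polynomials in $x$. Comparing the roots we get $r\tilde\nu_0=\pm\nu_0$ and $r\tilde\kappa\tilde\nu_0=\kappa\nu_0$, which proves (a).

For two Bessel models write $y=\frac2\pi\sqrt x\,\ell$, where $\ell=\beta+\log(x/\lambda_0)$. Then $\ell$ is transcendental and $\dot\ell=2\dot y\ell/(y(\ell+2))$. The series $g=G/y-1$ is algebraic and $g\ell=\tilde\beta-\beta-\log r$. If $g\ne0$ this makes $\dot\ell$ a polynomial in $\ell$ with algebraic coefficients, a contradiction. So $\tilde\beta=\beta$ and $r=1$.

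In (b) we have $\zeta\ne0$, so $x$ is again transcendental. For a Mathieu model $F_w=\frac12y-(x+\kappa\nu_0)\phi'(x)$ is algebraically independent of $y$. For a Bessel model the claim follows from $F_w=-\frac2\pi\sqrt x$ and $F_\zeta=y/(2x)+2/(\pi\sqrt x)$.
\qed

\medskip

For $h\ne0$ we shall use only the convergence of algebraic series. After a change of $t$ we may assume that $h=t^e$ with an integer $e\ge1$. Put $s=1/h$, let $s_j$ be $s$ rotated by the angle $-j\pi$, and put $\sigma=(-1)^j$. A punctured neighbourhood of $t=0$ is covered by the $2e$ sectors
$$
S_j=\{-\delta<\arg s_j<\pi+\delta\},
$$
and $S_{j-1}$ overlaps with $S_j$ in $O_j=\{|\arg s_j|<\delta\}$. We decrease $\delta$ whenever necessary. A series $U(t,\zeta)$ will be called {\it summable} if it is the asymptotic expansion, uniformly for small $\zeta$, of holomorphic functions $U_j(t,\zeta)$, $t\in S_j$, whose jumps $J_jU=U_j-U_{j-1}$ are $O(\exp(-c|s|))$ in $O_j$.

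\begin{lemma}\label{ratio}
Let $U,V$ be summable and $U_\zeta(0,0)\ne0$. Suppose that for some $\zeta(t)\in t\C[[t]]$ the series $U(t,\zeta(t))$ and $V(t,\zeta(t))$ converge to $\mathsf u(t)$ and $\mathsf v(t)$. Let $\zeta_j(t)$ be the small solution of $U_j(t,\zeta_j)=\mathsf u(t)$. Then $V_j(t,\zeta_j)=\mathsf v(t)$ in $S_j$, and in $O_j$
$$
J_jV(t,\zeta_j)=R_j(t)\,J_jU(t,\zeta_j),
$$
where all the $R_j$ have the same asymptotic expansion $R=(V_\zeta/U_\zeta)(t,\zeta(t))$.
\end{lemma}

{\it Proof.} The functions $\zeta_j$ have the expansion $\zeta(t)$ and exponentially small jumps. So the functions $V_j(t,\zeta_j)-\mathsf v(t)$ have zero expansion and jumps $O(\exp(-c|t|^{-e}))$. By the Ramis-Sibuya theorem bounded functions with such jumps have Gevrey asymptotics of order $1/e$, so ours are $O(\exp(-c'|t|^{-e}))$. By Watson's lemma such a function vanishes in a sector of opening greater than $\pi/e$ (see \cite{LR} for both facts). Hence
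$$
J_jV(t,\zeta_j)=V_{j-1}(t,\zeta_{j-1})-V_{j-1}(t,\zeta_j).
$$
This is $\zeta_{j-1}-\zeta_j$ times the mean value of $\partial_\zeta V_{j-1}$ on the segment between these points. The same holds for $U$, and we take for $R_j$ the ratio of the two mean values.
\qed

\medskip

{\it Proof of Proposition \ref{trans} for $h\ne0$.} Take $U=F(h,\zeta,0)$. A Mathieu model is summable with $U_j=K(s_j)/s_j$. For it we put $k=s\,\mathsf u(t)$, which is meromorphic at $t=0$. By (\ref{J})
\begin{equation}\label{JU}
J_jU(t,\zeta_j)=\frac{2i}{s_j}\,\gamma_\sigma(k)^2\exp(-2W(s_j)),\qquad
\gamma_\sigma(k)=\frac{s_j^{-\sigma k}}{\Gamma(\frac12-\sigma k)} .
\end{equation}
We use this for $j=0,1$. Here $W(s_j)\sim\sigma\hat W$ for one formal Laurent series $\hat W(t)$. A Bessel model is summed by means of the function $\St$ in Lemma \ref{K}(iv). Since
$$
\St(iy)+\St(-iy)=-\log(1-\exp(-2\pi y)),
$$
formula (\ref{JU}) holds for it too, if we put $k=0$ and $W\sim2\pi s\sqrt\lambda$. In both cases $k/s$ has a limit $\alpha\ge0$, which for a Mathieu model is $K_0(\lambda_0,\nu_0)$.

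If $\alpha=0$ we need two more numbers. Define $\rho\in[0,1)$ by $1+|k|\asymp|s|^\rho$. For $\rho>0$ put $\chi_\sigma=0$, and for $\rho=0$ define $\chi_\sigma\in[0,\infty]$ by $|1/\Gamma(\frac12-\sigma k)|\asymp|s|^{-\chi_\sigma}$. Thus $\chi_\sigma=\infty$ means that $\gamma_\sigma(k)\equiv0$, and $\chi_\sigma>0$ is possible only if $\sigma k(0)>0$. If $\chi_\sigma<\infty$, Stirling's formula shows that on all but finitely many rays in $O_j$ the function
\begin{equation}\label{logs}
\log\gamma_\sigma(k)+\bigl(\sigma(1-\rho)k+\chi_\sigma\bigr)\log s
\end{equation}
has an asymptotic Laurent expansion in $t$.

(a) Lemma \ref{ratio} with $V=G(h,\zeta,w(t))$ gives
\begin{equation}\label{key}
\gamma_\sigma(\tilde k)^2\exp(-2\tilde W(s_j))=R_j\,\gamma_\sigma(k)^2\exp(-2W(s_j)),\qquad R(0)>0 .
\end{equation}
We claim that $k-\tilde k$ is an integer constant, and that it is zero if $\alpha=0$.

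Suppose first that one of $\alpha,\tilde\alpha$ is positive. By the symmetry of (\ref{key}) we may assume that $\alpha\ge\tilde\alpha$. For large $l$ there are points $t_l\in O_0$, tending to $0$, with $k(t_l)=l+\frac12$. By (\ref{key}) the numbers $\tilde k(t_l)$ are half-integers too. Their consecutive differences tend to $\tilde\alpha/\alpha\in[0,1]$. So either $\tilde k$ or $k-\tilde k$ is constant on these points for large $l$, and hence identically. In the first case only one side of (\ref{key}) would vanish identically, so the second holds.

If $\alpha=\tilde\alpha=0$ we compare the coefficients of $\log s$ using (\ref{logs}). For each $\sigma$ either $\chi_\sigma=\tilde\chi_\sigma=\infty$, or both are finite and
$$
\sigma(1-\rho)k+\chi_\sigma=\sigma(1-\tilde\rho)\tilde k+\tilde\chi_\sigma .
$$
Choose $\sigma$ with $\chi_\sigma=0$. Then $\rho=\tilde\rho$, and $k=\tilde k$ unless $\tilde\chi_\sigma>0$. In that case $\sigma k(0)>\sigma\tilde k(0)>0$, so $\chi_{-\sigma}=\tilde\chi_{-\sigma}=0$, and the equation for $-\sigma$ gives $k=\tilde k$ after all. The claim is proved.

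Let both models be of Mathieu type with $\alpha=0$, so that $\lambda_0=\nu_0$, $\tilde\lambda_0=\tilde\nu_0$. For $\sigma$ with $\chi_\sigma=0$ equation (\ref{key}) gives $W_0=\tilde W_0$, that is $\nu_0=\tilde\nu_0$. Equality of the energies gives $\kappa=\tilde\kappa$. Now $k=\tilde k$ means that $F(h,\zeta,w)=F(h,\zeta,0)$, and $w=0$ because $F_w(0)=XK_0\ne0$.

In all other cases $\alpha>0$ or $k=\tilde k=0$, so neither $\gamma_+(k)$ nor $\gamma_-(k)$ vanishes identically. The ratios $\Pi_\sigma=\gamma_\sigma(\tilde k)/\gamma_\sigma(k)$ are holomorphic and non-zero at $t=0$, and $\Pi_+\Pi_-=\pm1$ by the reflection formula. By (\ref{key}) the difference $Y$ of the series $\hat W$ for the two models has no polar part, and $R=\Pi_\pm^2\exp(\pm2Y)$. Therefore $R=1$, that is
\begin{equation}\label{der}
F_\zeta(h,\zeta,0)=G_\zeta(h,\zeta,w).
\end{equation}
There are three possibilities.

If $\alpha>0$, both models are of Mathieu type and have the same values of $K_0$ and $\partial_\lambda K_0$. Since $K_0\partial_\lambda K_0=\varphi\varphi'$ is monotonic, their parameters coincide. Then (\ref{der}) and $X\partial_\lambda K_0\ne0$ give $w=0$.

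If both models are of Bessel type, (\ref{der}) reads $\tilde\beta-\beta=\log(1+w)$. So $\tilde\beta=\beta$ and $w=0$.

If the types are different, the Mathieu model has $\lambda_0=\nu_0>E_0/2$. Its $\zeta$-derivative at the origin is $(2\nu_0)^{-1/2}<E_0^{-1/2}$. For the Bessel model this derivative is $(\beta+2)/(\pi\sqrt{E_0})>E_0^{-1/2}$, which contradicts (\ref{der}).

(b) The series $V=\sqrt{E_0+\zeta}$ has no jumps, and $R(0)\ne0$. If it were algebraic, both $\gamma_+(k)$ and $\gamma_-(k)$ would vanish identically, which is impossible.

For a Mathieu model take $V=F_w$. The logarithmic derivative of (\ref{J}) along $X$ gives
$$
R_j=2\,XK\cdot\bigl(\psi(\tfrac12-\sigma k)-\log s_j\bigr)-2\,XW,\qquad\psi=\Gamma'/\Gamma,
$$
wherever $\gamma_\sigma(k)\ne0$. Since $|XK|\asymp|s|$ and $XW=O(s)$, the expression in brackets must be bounded. But for $\alpha>0$ it has poles at the points $t_l$. For $\alpha=0$ and $\chi_\sigma=0$ it equals $(\rho-1)\log s+O(1)$ on a general ray. So $F_w$ is not algebraic.

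For a Bessel model suppose that $c_1,c_2$ and $V=c_1F_w+c_2F_\zeta$ are algebraic power series. Since $F_w$ has no jumps, we get $R=-2\pi\sigma sc_2/\sqrt\lambda$ for both signs $\sigma$. Hence $c_2=0$ and $R=0$. Then $R=c_1F_{w\zeta}/F_\zeta$ gives $c_1=0$.
\qed

\section{Algebraic points and formal power series}

The parameters of our models will depend on the energy and may degenerate. A convenient way to pass to the limit is the following. Let $T$ run through an infinite set of positive integers with a non-principal ultrafilter, and let ${}^*\R$ be the corresponding ultrapower of $\R$. Let $\OO\supset\R$ be a convex subring whose elements satisfy $|x|\le T^\epsilon$ for every real $\epsilon>0$. It is a valuation ring, with maximal ideal $\mm$ and real closed residue field $\kk$. Reduction modulo $\mm$ is denoted by a bar. The rest of the notation in this section is local to it.

Let $\eta,C>0$ be real constants. Consider finite sets $S_T$ of points $(z,c)\in\R^p\times\R^q$ with the following properties:
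\begin{enumerate}
\item $|z|\le T^{-\eta}$ and $c\ne0$;
\item the coordinates of each point lie in a number field of degree at most 2, and their common denominator and all their conjugates are at most $T^C$ in absolute value;
\item the number of different $z$ tends to infinity with $T$.
\end{enumerate}
Let $S$ be their ultraproduct. A linear form $f$ in $c$ with coefficients in $\OO[[z]]$ is said to {\it vanish on $S$} if for every $M$ its part of degree less than $M$ in $z$ is bounded on $S$ by $T^{C-\eta M}$.

\begin{prop}\label{count}
If $f_1,\dots,f_r$ vanish on $S$, then there are non-zero vectors $z(t)$, $c(t)$ of algebraic power series over $\kk[i]$ such that $z(0)=0$ and all $\bar f_j(z(t),c(t))=0$.
\end{prop}

{\it Proof.} Let $I\subset{}^*\R[z,c]$ be the ideal generated by the polynomials which are homogeneous in $c$ and are zero on $S$. Passing to the part of $S$ in one irreducible component, we may assume that $I$ is prime and that $z_1$ takes infinitely many values. Let $m+1$ be the dimension of $I$, and assume that $c_1\notin I$. Complete $z_1$ to a transcendence basis, with $m$ elements, of the field generated by the $z_j$ and $c_j/c_1$, choosing among these generators. We see that for all integers $N,d\ge1$ there are
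$$
H\ge Nd^m/(m-1)!
$$
monomials of degree $d$ in $c$ and of degree at most $(N+1)d$ in $z$ which are linearly independent modulo $I$.

Let $J$ be the reduction of $I\cap\OO[z,c]$. Reduction preserves the dimension of a linear subspace, so it does not increase Hilbert functions. Therefore $J$ has dimension at most $m+1$. Applying this to the polynomials in $z$ alone, we see that $J+(c)$ has dimension at most $m$. Put
$$
B=\kk[i][[z,c]]/(J,\bar f_1,\dots,\bar f_r).
$$

Suppose that $B$ has a prime $\mathfrak p$ of dimension $m+1$ not containing all the $z_j$. Then some product $g=z_jc_l$ is not in $\mathfrak p$. The polynomials in $\mathfrak p$ define an irreducible variety of dimension $m+1$. Choose polynomials $g_1,\dots,g_m$ which form with $g$ a system of parameters of this variety at the origin. Near the origin they cut out an algebraic curve, and $g\ne0$ on each of its branches. By Krull's theorem $\mathfrak p+(g_1,\dots,g_m)$ has positive dimension, so it vanishes on one of these branches. This branch gives the required $z(t),c(t)$.

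It remains to get a contradiction if every prime of dimension $m+1$ contains all the $z_j$. Take a finite filtration of $B$ with quotients $B/\mathfrak p$. The Hilbert-Samuel estimate for each quotient gives
$$
\dim B/\bigl((z)^M+(c)^{2d_0}\bigr)\le C_1\bigl(d_0^{m+1}+(M+d_0)^m\bigr).
$$
The constants $C_j>0$ here and below do not depend on $N,M,d_0,d$. Let $N\ge3$, $M=N^2d_0$, and let $d_0$ be large compared with $N$. The quotient is graded by the degree in $c$. So for some $d\in[d_0,2d_0)$ its part of degree $d$ is spanned by $L\le2C_1d^m$ monomials.

We lift this to $\OO$ by Nakayama's lemma. Every monomial of degree $d$ in $c$ and less than $M$ in $z$ is then a combination over $\OO$ of these $L$ monomials, of truncated elements of $I\cap\OO[z,c]$ and of truncated multiples of the $f_j$. The truncated terms are bounded on $S$ by $T^{C_2d-\eta M}$.

By the box principle there is a non-zero combination $P$ of our $H$ monomials, with integer coefficients (depending on $T$) bounded by $\Xi=T^{Nd}$, for which the $L$ resulting coefficients are at most $T\,\Xi^{1-H/(2C_1d^m)}$. Hence on $S$
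$$
|P|\le T^{C_3Nd-N^2d/C_4}.
$$
On the other hand, taking the norm and using property (2), we see that a non-zero value of $P$ on $S$ is at least $T^{-C_5Nd}$ in absolute value. For large $N$ it follows that $P\in I$, contrary to the choice of the monomials.
\qed

\section{Multiplicities of the eigenvalues}

We are now in a position to prove our main result. It applies to very close levels as well as to equal ones.

\begin{theorem}\label{main}
For every $Sol$-metric on $M_A^3$ and every $\varepsilon>0$ there is $N$ such that the number of pairs of different levels with
$$
1\le\E\le\Lambda,\qquad|\E-\tilde\E|\le\E^{-N}
$$
is $O(\Lambda^\varepsilon)$. In particular, the total multiplicity of the exceptional eigenvalues up to $\Lambda$ is $O(\Lambda^\varepsilon)$.
\end{theorem}

{\it Proof.} The second statement follows from the first because $m(n)=O(|n|^\varepsilon)$. Suppose that the first fails for some $\varepsilon<1$. By a diagonal argument there is a sequence of integers $T\to\infty$ and at least $T^\varepsilon$ pairs with $T^2\le\E/4\mu^2\le4T^2$, such that $\E-\tilde\E=O(T^{-N})$ for every $N$.

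From now on $n,\tilde n$ denote the absolute values of the labels, and $\kappa,\tilde\kappa=\pm\cos\theta$ carry their signs. Since $\Lambda_l(\nu)>\nu$ and $|\kappa|<1$, we have $n=O(T^2)$ and $\Lambda_l(an)\asymp T^2$ for a non-trivial level. For large $T$ the two levels of a pair are not both trivial, and $(n,\kappa)\ne(\tilde n,\tilde\kappa)$ by Proposition \ref{quant}. Keeping a fixed proportion of the pairs we may assume that $\kappa,\tilde\kappa$ are fixed, and that either $1\le n\le\tilde n$ for all pairs or $\tilde n=0$ for all pairs. We return to the second case at the end.

\smallskip
{\it Step 1: local coordinates.} Let $\eta=\varepsilon/7$. Divide the ranges of $\log\E$, $\log n$, $\log\tilde n$ into intervals of length $T^{-2\eta}$, and keep only the pairs in the most populated box. Their number tends to infinity. Fix one of them, marked by an asterisk, and put
$$
k=l-\tfrac12,\quad\tilde k=\tilde l-\tfrac12,\quad h=\frac1T\sqrt{\frac{n_*}{n}},\quad y=kh-\frac{k_*}T,\quad w=\frac{\tilde n\,n_*}{n\,\tilde n_*}-1 .
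$$
The point $z=(h,y,w)$ determines the pair. Further, let $\nu_0=an_*/T^2$ and $\tilde\nu_0=a\tilde n_*/T^2$, and define $\lambda_0,\tilde\lambda_0,E_0,\zeta$ by
$$
K_0(\lambda_0,\nu_0)=\frac{k_*}T,\qquad E_0=\lambda_0+\kappa\nu_0=\tilde\lambda_0+\tilde\kappa\tilde\nu_0,\qquad\frac{h^2\E}{4\mu^2}=E_0+\zeta .
$$
By Proposition \ref{quant} we have $\zeta_*=O(T^{-2})$. Hence $\lambda_0,\tilde\lambda_0\asymp1$, $\tilde\lambda_0\ge\tilde\nu_0-O(T^{-2})$, and $\zeta$, $w$, $y$ are $O(T^{-2\eta}\log T)$.

Put $b=2+|\log\nu_0|=O(\log T)$, and let $\OO$ consist of the elements of ${}^*\R$ bounded by a fixed power of $b$. Let $F,G$ be the series (\ref{M}) with our two sets of parameters. By Lemma \ref{K}(iv) their coefficients, and the constants in their Taylor remainders, are $O(b)$. Also $F_\zeta(0)$ is a unit of $\OO$. By Proposition \ref{quant} our pairs satisfy
\begin{equation}\label{rel}
kh=F(h,\zeta,0),\qquad\tilde kh=G(h,\zeta,w)
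\end{equation}
to all orders: truncation at any degree $M$ leaves an error at most $T^{1-\eta M}$. The first equation reads $y=F(h,\zeta,0)-F(0)$. Solving it formally we express $\zeta$, again to all orders, as a series in $h,y$ over $\OO$. We substitute this series for $\zeta$ whenever we apply Proposition \ref{count}.

\smallskip
{\it Step 2: Proposition \ref{trans} holds for $\bar F,\bar G$ over $\kk[i]$.} If $b$ is bounded, then $\kk=\R$ and $\bar F,\bar G$ are Mathieu models, so there is nothing to prove. Otherwise $\nu_0\in\mm$. By Lemma \ref{K}(iv), $\bar F$ is then a Bessel model over $\kk$, whose $\beta$ is the residue of $\log(8\lambda_0/\nu_0)-2$. The same is true of $\bar G$ if $\tilde\nu_0\in\mm$.

If $\tilde\nu_0$ is a unit, we regard $\bar G$ as being of Mathieu type and put $u=\tilde\lambda_0/\tilde\nu_0$, so that $\bar u\ge1$. If $\bar u\in\R$, then $\bar G$ is given by the formula for a Mathieu model with this real ratio of parameters, and its coefficients are real polynomials in the residues of $\tilde\nu_0^{\pm1/2}$. If $\bar u\notin\R$, then by Lemma \ref{K}(iii) the coefficients are universal polynomials in the residues of $\tilde\nu_0^{\pm1/2}$, of $(u^2-1)^{-1}$ and of the triple $\mathbf u=(u,\varphi(u),\varphi'(u))$.

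A counterexample to Proposition \ref{trans} involves finitely many algebraic series. By Eisenstein's theorem the coefficients of an algebraic series lie in a finitely generated ring. So the whole counterexample, including the models, is defined over $\mathcal R[i]$ for a finitely generated $\R$-algebra $\mathcal R\subset\kk$. By the Tarski-Seidenberg principle \cite{BCR} the homomorphisms $\mathcal R\to\R$ which preserve the signs of finitely many given elements form a non-empty semialgebraic set. For a suitable choice of these elements any such homomorphism produces a counterexample over $\C$, provided that it takes $\bar G$ to a model.

This proviso is automatic except when $\bar u\notin\R$. In that case we need the image of $\bar{\mathbf u}$ to lie on the real curve $(v,\varphi(v),\varphi'(v))$, $v>1$. The possible images form a semialgebraic set $\Sigma\subset\R^3$, whose defining sign conditions hold at $\bar{\mathbf u}$. For a non-zero real polynomial $P$ the function $P(v,\varphi(v),\varphi'(v))$ is not identically zero. It is asymptotic to a non-zero multiple of $(v-v_0)^j$ at any finite $v_0\ge1$, and of $v^{j/2}(\log v)^i$ at infinity. All the differences $u-v_0$ are units, and so are $u$ and $\log u$ if $u$ is unbounded. Therefore $P(\mathbf u)$ is a unit and has the same sign as $P(\bar{\mathbf u})$. So $\mathbf u(T)\in\Sigma$ for almost all $T$, which gives the required homomorphism.

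\smallskip
{\it Step 3: different models.} Suppose that $\bar F$ and $\bar G$ differ in type or in parameters. Apply Proposition \ref{count} with $c=(\tilde kh,1)$ and $f=c_1-c_2G$. All the coordinates lie in $\mathbb Q(\sqrt{nn_*})$, so its assumptions hold. On the resulting branch $c_2\ne0$, so $h,w,\bar F(h,\zeta,0)$ and $\bar G$ are algebraic. This contradicts Proposition \ref{trans}(a).

\smallskip
{\it Step 4: equal models.} Now $\tilde n_*/n_*-1\in\mm$, and either $\kappa=\tilde\kappa$ or the models are of Bessel type. We have to remove the trivial solution $w=0$. The quantity $\omega=\tilde n/n-1$ is a polynomial of degree one in $w$ with the reduction $\bar\omega=w$. We pass from $F(h,\zeta,0)$ to $G$ by first changing $\kappa$ to $\tilde\kappa$ and then $\nu_0$ to $\nu_0(1+\omega)$, keeping the energy fixed. Writing both increments as integrals of derivatives we obtain
$$
G(h,\zeta,w)-F(h,\zeta,0)=\omega H_1+(\kappa-\tilde\kappa)\nu_0H_2,
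$$
where $H_1,H_2$ have coefficients in $\OO$. Reduction gives $w\bar H_1=\bar F(h,\zeta,w)-\bar F(h,\zeta,0)$. In the Bessel case we also have $\bar H_2=\bar F_\zeta(h,\zeta,0)$.

If $\kappa=\tilde\kappa$, then $\omega\ne0$ for all our pairs. Take $c=((\tilde k-k)h,\omega)$ and $f=c_1-c_2H_1$. On the resulting branch $\bar H_1$ is algebraic, and hence so is $\bar F(h,\zeta,w)$. By Proposition \ref{trans}(a) we have $w=0$. Then $\bar H_1=\bar F_w$, which contradicts part (b).

If $\kappa\ne\tilde\kappa$, take $c=((\tilde k-k)h,\omega,n_*/T^2)$ and
$$
f_1=c_1-c_2H_1-a(\kappa-\tilde\kappa)c_3H_2,\qquad f_2=\omega c_3-(n_*/T^2)c_2 .
$$
Here $\bar f_2=wc_3$. If $c_3=0$ on the branch, we argue as before. Otherwise $w=0$, and $\bar f_1=0$ is a non-trivial linear relation between $1,\bar F_w,\bar F_\zeta$, again contrary to (b).

Finally, if $\tilde n=0$ we omit $w$ and $G$. We take $z=(h,y)$, $c=(\tilde lh,1)$ and $f=\pi c_1-\mu c_2\sqrt{E_0+\zeta}$, and once more get a contradiction with (b).
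\qed

\begin{cor}
For every $Sol$-metric on $M_A^3$ the multiplicity of an eigenvalue $\E\ge1$ is $O(\E^\varepsilon)$ for any $\varepsilon>0$. The same holds for any manifold which has $M_A^3$ as a Riemannian covering.
\end{cor}

The jump formula also tells us how the exceptional eigenvalues are distributed over the metrics.

\begin{theorem}\label{generic}
For each $a$ the values of $\theta$ for which there is an exceptional eigenvalue form a countable dense set. For all $(a,\theta)$ outside a countable subset of the plane at most one pair of levels coincides.
\end{theorem}

{\it Proof.} We first show that $1$ and the functions $\Lambda_l(an)$, $l,n\ge1$, of the variable $a$ are linearly independent. Put $a=s^2$. Consider the Mathieu model with $\lambda_0=\nu_0=n$, and define $\zeta_j$ as in section 4 with $e=1$ and $k=l-\frac12$. For large $s>0$ we have $\Lambda_l(an)=s^2(n+\zeta_0)$. The jump (\ref{JU}) vanishes in $O_0$, so this function continues analytically to the large $s$ with $|\arg s|<\pi+\delta$. By (\ref{JU}) in $O_1$ its two values on the negative axis differ by a quantity of exact order
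$$
|s|^{2l}\exp(-8\sqrt{2n}\,|s|).
$$
These orders are different for different $(l,n)$, which proves the independence.

Now let $n,\tilde n$ have their signs again, and put $\Lambda_l(0)=(\pi l/\mu)^2$. By (\ref{levels}) two different levels coincide only if $n\ne\tilde n$, and then exactly on the analytic curve
$$
a\cos\theta=\Psi(a)=\frac{\Lambda_{\tilde l}(a|\tilde n|)-\Lambda_l(a|n|)}{n-\tilde n}.
$$
So for fixed $a$ only countably many $\theta$ occur. We have $\Psi\equiv0$ only for the pairs $(l,\pm n)$, which have been identified. Any other $\Psi$ determines $(l,|n|)$, $(\tilde l,|\tilde n|)$ and $n-\tilde n$, and hence the pair. Thus the curves of two different pairs meet in a countable set.

To prove the density take $l=\tilde l=1$ and large $n>0>\tilde n$. Then $\Psi(a)/a=(|\tilde n|-n)/(|\tilde n|+n)+o(1)$. The form $Q$ takes values of both signs together with their multiples by all squares, so these numbers are dense in $(-1,1)$.
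\qed

\medskip

{\bf Remark.} The coincidences just constructed have arbitrarily high energy. By Baire's theorem, for each $a$ there is a residual set of $\theta$ for which $|\E-\tilde\E|<\E^{-N}$ has infinitely many solutions for every $N$. So in the first statement of Theorem \ref{main} the bound $O(\Lambda^\varepsilon)$ cannot be replaced by $O(1)$.

\section{Spectral statistics}

The failure of the Poisson law for $Sol$-manifolds was deduced in \cite{BDV} from an upper bound for the number of values of $Q$. Theorem \ref{main} shows that the arithmetic of $Q$ is the only source of degeneracy on this scale. We use the theorem of Bernays \cite{B}: the number of positive integers up to $x$ represented by a primitive indefinite form of non-square discriminant $d$ is asymptotic to $B_d\,x/\sqrt{\log x}$, where $B_d>0$ depends only on $d$.

\begin{theorem}
For every $Sol$-metric on $M_A^3$ with $\theta\ne\pi/2$ the number of distinct eigenvalues up to $\Lambda$ is asymptotic to
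$$
\frac{B_d\sqrt d\,\mathcal A}{12\pi^2\mu}\,\frac{\Lambda^{3/2}}{\sqrt{\log\Lambda}} .
$$
\end{theorem}

{\it Proof.} By Theorem \ref{main} it is enough to count the levels. Put $E=\Lambda/4\mu^2$. By Proposition \ref{quant} the number of levels up to $\Lambda$ with a given $n\ne0$ is
$$
\sqrt E\,K_0(1-\kappa v,v)+O(1),\qquad v=a|n|/E,\quad\kappa=\pm\cos\theta,
$$
as long as $v\le1/(1+\kappa)$, and it is zero for larger $v$. Let $\mathcal I$ be the sum over the two signs of the integrals of $K_0(1-\kappa v,v)$ over this range. The integrand is monotonic with a logarithmic singularity at $v=0$. So partial summation and Bernays' theorem for $\pm Q$ give asymptotically $B_d\,\mathcal I E^{3/2}/(a\sqrt{\log E})$ levels.

The weights $m(n)$ have the mean value $2\mu/\sqrt d$ for each sign of $n$ (see \cite{BDV}, section 7). The same sum with these weights is therefore asymptotic to $2\mu\,\mathcal IE^{3/2}/(a\sqrt d)$. By Weyl's law it is also asymptotic to $\mathcal A\Lambda^{3/2}/6\pi^2$, which determines $\mathcal I$.
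\qed

\section{Concluding remarks}

We have seen that the arithmetic description of the multiplicities holds for all $Sol$-metrics up to a very thin set of eigenvalues. In particular $Sol$-geometry has no analogue of the rational flat tori, and the reason found here is the divergence of the semiclassical series.

We have not proved that every metric has only finitely many exceptional eigenvalues. By Theorem \ref{generic} this could fail only for countably many $(a,\theta)$. The remark after that theorem shows that a proof would have to distinguish exact coincidences from those valid to all orders, which our method does not do. The constants in Theorem \ref{main} come from a limiting argument, and it would be useful to have explicit ones.

It would also be interesting to know whether the distinct eigenvalues, now that their density is known, have the Poisson statistics predicted by Berry and Tabor for integrable systems.

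\end{document}
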